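\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Harnack Inequalities Imply Heat Kernel Gradient Bounds\\
after a Time Change
\footnotetext{2020 \emph{Mathematics Subject Classification} Primary 31C25;
Secondary 35K08; 30L10; 53C23; 42B20
\endgraf{\it Key words and phrases} metric measure space, heat kernel,
gradient estimate, Harnack inequality, time change, Riesz transform}}
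\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract} Let $X$ be a doubling metric space carrying a
symmetric diffusion which satisfies the elliptic Harnack inequality. We prove
that, for every $\beta>2$, a time change and a quasisymmetric change of metric
produce heat kernel bounds of walk dimension $\beta$ together with
scale-invariant Lipschitz bounds for the heat kernel and for all harmonic
functions. No curvature condition is assumed. The result fails for $\beta=2$
on the Sierpi\'nski gasket, although Gaussian bounds are attainable there. We
also give a necessary and sufficient condition for an $A_1$ time change of a
Gaussian space to reach $\beta=2$, and verify it on all non-compact Gaussian
spaces bi-Lipschitz to $RCD(0,N)$ spaces. After this time change the Riesz
transform is bounded on $L^p$ for all $1<p<\infty$.
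\end{minipage}
\end{center}

\section{Introduction and main results}
\hskip\parindent On a complete Riemannian manifold with nonnegative Ricci
curvature, Li and Yau \cite{ly} proved two-sided Gaussian bounds for the heat
kernel $p_t$, and their work also gives
\begin{equation}\label{gly}
|\nabla_x p_t(x,y)|\le \frac{C}{\sqrt t\,m(B(y,\sqrt t))}
\exp\Big(-c\frac{d^2(x,y)}{t}\Big),
\end{equation}
where $m$ is the volume measure. The elliptic counterpart is the estimate
$|\nabla\log h|(x)\le C/r$ of Cheng and Yau \cite{cy} for positive harmonic
functions on $B(x,r)$. Jiang, Li and Zhang \cite{jlz} established the heat
kernel bounds and \eqref{gly}, with sharp exponents, on $RCD^\ast(0,N)$ spaces,
and deduced the $L^p$ boundedness of the Riesz transform.

The two kinds of estimates have had very different scopes. Heat kernel bounds
are equivalent to a parabolic Harnack inequality and are stable under
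quasi-isometries; see Sturm \cite{st}. Gradient bounds are not stable, and they
have been obtained from curvature or from special structure, such as a group
action; see Coulhon, Jiang, Koskela and Sikora \cite{cjks}. A Harnack inequality
by itself gives only H\"older continuity, with an exponent which may be
arbitrarily small. The purpose of this paper is to show that this gap can be
closed on every space, up to an arbitrarily small loss in the scaling, by
reparametrizing space and time.

Throughout, $(X,d,m,\E,\F)$ is a \emph{metric measure Dirichlet space} (MMD
space). This means that $(X,d)$ is a metric space with at least two points and
relatively compact balls, $m$ is a Radon measure with full support, and
$(\E,\F)$ is a strongly local regular Dirichlet form on $L^2(X,m)$. We write
$V(x,r)=m(B(x,r))$. For $\beta>1$, the space satisfies $HK(\beta)$ if $m$ is
doubling and there is a continuous heat kernel such that
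\begin{equation}\label{hk}
\frac{c\,\mathbf 1_{\{d(x,y)\le ct^{1/\beta}\}}}{V(y,t^{1/\beta})}
\le p_t(x,y)\le\frac{C}{V(y,t^{1/\beta})}
\exp\Big(-c\Big(\frac{d^\beta(x,y)}{t}\Big)^{\frac1{\beta-1}}\Big).
\end{equation}
The \emph{walk dimension} $\beta$ is necessarily at least $2$.

Barlow and Murugan \cite{bm}, and Barlow, Chen and Murugan \cite{bcm}, proved
that metric doubling and the elliptic Harnack inequality imply $HK(\beta)$ for
some $\beta$, once $d$ is replaced by a quasisymmetric metric and $m$ by an
admissible measure (see Section 2). The latter operation is a time change of the
diffusion and preserves harmonic functions. Kajino and Murugan \cite{km} then
showed that every $\beta>2$ can be achieved. Our first main result adds the
gradient estimates to their theorem.

\begin{thm}\label{main}
Let $(X,d,m,\E,\F)$ be a metric doubling MMD space satisfying the elliptic
Harnack inequality, and let $\beta>2$. There exist a metric $\theta$
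quasisymmetric to $d$ and an admissible measure $\mu$ such that the time-changed
space $(X,\theta,\mu)$ satisfies $HK(\beta)$ and the following estimates.

{\rm (i)} If $h$ is harmonic on $B_\theta(x,r)$ and $0<s\le r$, then
$$\osc_{B_\theta(x,s)}h\le C\,\frac sr\,\osc_{B_\theta(x,r)}h.$$

{\rm (ii)} If $\theta(x,x')\le t^{1/\beta}\le\diam(X,\theta)$, then for all
$y\in X$ the heat kernel of $(X,\theta,\mu)$ satisfies
$$|p_t(x,y)-p_t(x',y)|\le
\frac{C\,\theta(x,x')}{t^{1/\beta}\mu(B_\theta(y,t^{1/\beta}))}
\exp\Big(-c\Big(\frac{\theta^\beta(x,y)}{t}\Big)^{\frac1{\beta-1}}\Big).$$
\end{thm}

The hypotheses are also necessary, since they follow from $HK(\beta)$ and are
invariant under the two changes. They cover all doubling Dirichlet spaces with a
Poincar\'e inequality, as well as fractals such as Sierpi\'nski gaskets and
carpets. Let $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\theta(x,y)$, let $\Lip f$
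be the global Lipschitz constant for $\theta$, and let $H_t$ be the heat
semigroup.

\begin{cor}\label{cor}
On the space $(X,\theta,\mu)$ of Theorem \ref{main}, every positive harmonic
function $h$ on $B_\theta(x,r)$ satisfies $\lip(\log h)(x)\le C/r$. Moreover,
for $0<t^{1/\beta}\le\diam(X,\theta)$ and $1\le p\le\infty$,
$$\|\lip H_tf\|_{L^p(\mu)}\le Ct^{-1/\beta}\|f\|_{L^p(\mu)},\qquad
\Lip H_tf\le C\Lip f.$$
\end{cor}

H\"older versions of these estimates, with an exponent $\kappa$, were introduced
by Alonso-Ruiz et al.\ \cite{abc} as a weak Bakry--\'Emery curvature condition;
see also Gao and Yang \cite{gy}. The ratio $\kappa/\beta$ is unchanged when the
metric is replaced by a power of itself, and it equals $1/2$ under nonnegative
Ricci curvature. Theorem \ref{main} says that this ratio can always be brought
arbitrarily close to $1/2$.

The proof does not use the main theorem of \cite{km}, and so gives a new proof
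of it. As in \cite{bm,km}, following Vol'berg and Konyagin \cite{vk}, we build
$\mu$ one scale at a time. The idea of using energy measures at each step is due
to Kajino and Murugan, who use equilibrium potentials and construct the metric
on a hyperbolic filling. We instead dominate the energy measures of \emph{all}
harmonic functions on a ball by one measure of controlled mass. The resulting
regularity of the heat kernel then produces the metric. We do not claim that
$\theta$ is geodesic.

By \cite{km}, $HK(2)$ cannot always be reached. The next result shows that the
gradient estimate has an obstruction of its own. Recall that the Sierpi\'nski
gasket does reach $HK(2)$, by a theorem of Kigami \cite{ki2}.

\begin{thm}\label{gasket}
For the Brownian motion on the two-dimensional Sierpi\'nski gasket, no
quasisymmetric metric and admissible measure give both $HK(2)$ and the estimate
{\rm (i)} of Theorem \ref{main}.
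\end{thm}

We then study the endpoint. A \emph{Gaussian space} is a non-compact MMD space
satisfying $HK(2)$, in which $\E$ has a carr\'e du champ $|\nabla f|^2$ and $d$
is the intrinsic distance. For a positive weight $\lambda$ put
$\lambda_B=(\fint_B\lambda^2\,dm)^{1/2}$. We call $\lambda$ \emph{moderate} if
$\lambda^2$ is a Muckenhoupt $A_1$ weight and, for some $a>0$,
$$\lambda_{B(x,s)}\le C(r/s)^{1-a}\lambda_{B(x,r)},\qquad x\in X,\ 0<s\le r.$$
Let $X_\lambda$ be the time change with measure $\lambda^2m$, equipped with its
intrinsic distance $d_\lambda$. Its gradient modulus is $|\nabla f|/\lambda$,
and it is again a Gaussian space (Lemma \ref{moderate}).

\begin{thm}\label{criterion}
For a Gaussian space $X$ the following are equivalent.

{\rm (i)} There is a moderate weight $\lambda$ such that $X_\lambda$ satisfies
\eqref{gly}.

{\rm (ii)} There are $c,C>0$ such that every ball $B$ of radius $r$ contains a
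measurable set $E$ with $m(E)\ge c\,m(B)$ and
$$\osc_{B(x,s)}h\le C\,\frac st\,\osc_{B(x,t)}h$$
for all $x\in E$, all $0<s\le t\le r$ and all $h$ harmonic on $B(x,t)$.

In this case the Riesz transform of $X_\lambda$ is bounded on $L^p(\lambda^2m)$
for all $p\in(1,\infty)$.
\end{thm}

As an application, the gradient and Riesz transform estimates of \cite{jlz} are
stable under quasi-isometries, up to a time change.

\begin{thm}\label{rcd}
Let $(X,d,m,\E,\F)$ be a Gaussian space. Suppose that $(X,d',m')$ is an
$RCD(0,N)$ space, $N<\infty$, for some $d'\asymp d$ and $m'\asymp m$. Then $X$
satisfies the conditions of Theorem \ref{criterion}.
\end{thm}

The paper is organized as follows. Section 2 collects definitions and known
results. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3,
Theorem \ref{gasket} in Section 4, and Theorems \ref{criterion} and \ref{rcd} in
Section 5.

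The letters $C,c$ stand for positive constants whose values may change. We write
$f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Balls are
open, and $\osc_Ah=\sup_Ah-\inf_Ah$.

\section{Preliminaries}
\subsection{Harmonic functions and heat kernel bounds}
\hskip\parindent Let $\Delta$ be the generator of $\E$ and $\Gamma(f)$ the
energy measure of $f$. A function is \emph{harmonic} on an open set $U$ if it is
continuous, locally in $\F$, and $\E(h,\varphi)=0$ for all $\varphi\in\F$ with
compact support in $U$. The \emph{elliptic Harnack inequality} holds if, for
some $\delta\in(0,1)$, every nonnegative weakly harmonic $h$ on a ball $B(x,r)$
satisfies
$\operatorname{ess\,sup}_{B(x,\delta r)}h\le
C\operatorname{ess\,inf}_{B(x,\delta r)}h$. The space is \emph{metric doubling}
if each ball is covered by a bounded number of balls of half the radius.

We use the following characterization; see Grigor'yan and Telcs \cite{gt} and
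\cite[Theorem 4.5]{km}. The condition $HK(\beta)$ holds if and only if $m$ is
doubling, the elliptic Harnack inequality holds, and
\begin{equation}\label{cap}
\operatorname{Cap}\big(B(x,r),X\setminus B(x,Ar)\big)\asymp r^{-\beta}V(x,r),
\qquad 0<r<c_A\diam X,
\end{equation}
for some, and then all, large $A$. In that case $X$ is connected and the
semigroup is conservative. We fix $Q$ with $V(x,R)\le C(R/r)^QV(y,r)$ for
$y\in B(x,R)$ and $r\le R$.

The next lemma lists standard consequences: H\"older continuity, the mean value,
Poincar\'e and Caccioppoli inequalities, the mean exit time bound (see
\cite{gt,km}), and Davies' time derivative estimate \cite{da}.

\begin{lem}\label{facts}
Assume $HK(\beta)$. There are $\alpha\in(0,1)$ and $A\ge2$ with the following
properties.

{\rm (a)} If $h$ is harmonic on $B(x,r)$ and $s\le r$, then
$$\osc_{B(x,s)}h\lesssim(s/r)^\alpha\osc_{B(x,r)}h,\qquad
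\sup_{B(x,r/2)}h^2\lesssim\fint_{B(x,r)}h^2\,dm.$$

{\rm (b)} If $h$ is harmonic on $B(x,Ar)$, respectively on $B(x,2r)$, then
$$\Big(\osc_{B(x,r)}h\Big)^2\lesssim\frac{r^\beta\,\Gamma(h)(B(x,Ar))}{V(x,r)},
\qquad\Gamma(h)(B(x,r))\lesssim\frac{V(x,r)}{r^\beta}\sup_{B(x,2r)}h^2.$$

{\rm (c)} If $u\in\mathcal D(\Delta)$ is continuous, $\Delta u$ is bounded and
$r\le\diam X/A$, then there is a harmonic $h$ on $B=B(x,r)$ with
$\sup_B|u-h|\lesssim r^\beta\|\Delta u\|_{L^\infty(B)}$.

{\rm (d)} The function $t|\partial_tp_t(x,y)|$ satisfies the upper bound in
\eqref{hk}, with other constants.
\end{lem}

For $\kappa>0$, we say that $(H_\kappa)$ holds if the first inequality in (a)
holds with $\kappa$ in place of $\alpha$. We allow $\kappa>1$.

\subsection{Time changes}
\hskip\parindent A metric $\theta$ is \emph{quasisymmetric} to $d$ if
$\theta(x,y)/\theta(x,z)\le\omega(d(x,y)/d(x,z))$ for some homeomorphism
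$\omega$ of $[0,\infty)$ and all $x\ne z$. A Radon measure $\mu$ is
\emph{admissible} if it charges no set of capacity zero and has full
quasi-support. The closure of $(\E,\F\cap C_c(X))$ in $L^2(\mu)$ is then a
strongly local regular Dirichlet form, the \emph{time change}, with the same
harmonic functions and the same capacities of annuli.

\begin{lem}\label{timechange}
{\rm (a)} A metric doubling MMD space with the elliptic Harnack inequality
satisfies $HK(\beta_0)$ for some $\beta_0$, after a quasisymmetric change of
metric and an admissible change of measure.

{\rm (b)} Assume $HK(\beta_0)$. Let $\mu$ be a doubling measure and put
$\Psi(x,r)=r^{\beta_0}\mu(B(x,r))/V(x,r)$. Suppose that, for some $a_1,a_2>0$,
\begin{equation}\label{scale}
(s/r)^{a_2}\lesssim\frac{\Psi(x,s)}{\Psi(x,r)}\lesssim(s/r)^{a_1},
\qquad x\in X,\ 0<s\le r.
\end{equation}
Then $\mu$ is admissible. If $\beta>1$ and $\theta$ is a metric with
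\begin{equation}\label{thetapsi}
\theta(x,y)^\beta\asymp\Psi(x,d(x,y)),
\end{equation}
then $\theta$ is quasisymmetric to $d$ and $(X,\theta,\mu)$ satisfies
$HK(\beta)$. Such a metric exists for all sufficiently large $\beta$.
\end{lem}

Part (a) is \cite[Theorem 7.9]{bcm}. In (b), the hypotheses and \eqref{cap} say
that $\mu$ is capacity good, so it is admissible by \cite[Section 6]{bcm}. The
function $\Psi(x,d(x,y))$ is comparable to a quasi-metric, and a small power of
a quasi-metric is comparable to a metric; see \cite[Section 5]{bm}. Finally,
\eqref{scale} and \eqref{thetapsi} give quasisymmetry and
\begin{equation}\label{balls}
B(x,r/C)\subset B_\theta\big(x,\Psi(x,r)^{1/\beta}\big)\subset B(x,Cr).
\end{equation}
Hence doubling, the Harnack inequality and \eqref{cap} pass to $(X,\theta,\mu)$.
We also note that, by \eqref{balls}, $(H_\kappa)$ holds for $\theta$ if and only
if
\begin{equation}\label{transfer}
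\osc_{B(x,s)}h\lesssim\Big(\frac{\Psi(x,s)}{\Psi(x,r)}\Big)^{\kappa/\beta}
\osc_{B(x,r)}h
\end{equation}
for all $s\le r$ and all $h$ harmonic on $B(x,r)$.

\section{Heat kernel gradient bounds}
\hskip\parindent In this section we prove Theorem \ref{main}. By Lemma
\ref{timechange}(a) we may assume $HK(\beta_0)$ for some $\beta_0\ge2$.

For $0<s\le r$, let $\gamma(x;s,r)$ be the least number $\gamma\ge1$ such that
$$\osc_{B(x,s)}h\le\gamma\,(s/r)^{\beta_0/2}\osc_{B(x,r)}h
\qquad\text{for all $h$ harmonic on }B(x,r).$$
By the definition and Lemma \ref{facts}(a), for $s\le t\le r$,
\begin{equation}\label{gamma}
\gamma(x;s,r)\le\gamma(x;s,t)\gamma(x;t,r),\qquad
\gamma(x;s,r)\le C_1(r/s)^{\beta_0/2-\alpha}.
\end{equation}
We first show that $\gamma^2$ is bounded on average, uniformly in $r/s$,
although the extremal function depends on the point. The argument is a dimension
count of the kind used by Colding and Minicozzi \cite{cm}.

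\begin{lem}\label{expansion}
For each ball $B=B(z,r)$ there are harmonic functions $e_1,e_2,\dots$ on $B$
with $\sum_i\sup_{B(z,r/8)}|e_i|\le C$, such that every harmonic $h$ on $B$ with
$|h|\le1$ can be written on $B(z,r/8)$ as $h=\sum_ic_ie_i$ with
$\sum_ic_i^2\le1$.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of harmonic functions in $L^2(B,m/m(B))$,
and let $T$ be the restriction map from $\mathcal H$ to
$L^2(B(z,r/4),m/m(B))$. Put $\rho_j=r/4+r/(4j)$ for $j\ge1$. Let $N_j$ be a
maximal $c_0r/j^2$-separated subset of $B(z,\rho_{j+1})$, so that
$\#N_j\lesssim j^{2Q}$.

Suppose that $h$ vanishes on $N_j$. Apply Lemma \ref{facts}(a) on the balls of
radius $\rho_j-\rho_{j+1}$ centered in $B(z,\rho_{j+1})$. If $c_0$ is small, we
obtain
$$\sup_{B(z,\rho_{j+1})}|h|\le\frac12\sup_{B(z,\rho_j)}|h|.$$
Therefore $\|Th\|\lesssim2^{-n}\|h\|$ whenever $h$ vanishes on
$N_1\cup\dots\cup N_n$, which defines a subspace of codimension at most
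$Cn^{2Q+1}$. So $T$ is compact and its singular values satisfy
$\sum_i\sigma_i\le C$. Let $(e_i)$ be an orthonormal basis of $\mathcal H$
consisting of eigenvectors of $T^*T$. The mean value inequality gives
$\sup_{B(z,r/8)}|e_i|\lesssim\|Te_i\|=\sigma_i$, and the lemma follows.
\end{proof}

\begin{lem}\label{average}
If $0<s\le r$ and $S\subset B(x,r)$ is $s$-separated, then
$$\sum_{y\in S}V(y,s)\sup_{B(y,s)}\gamma(\cdot\,;s,r)^2\le C\,V(x,r),$$
with $C$ independent of $x,s,r$ and $S$.
\end{lem}
\begin{proof}
Take the functions $e_i$ of a ball $B(z,R)$, and set $\nu=\sum_i\Gamma(e_i)$. By
Lemma \ref{facts}(b),
\begin{equation}\label{mass}
\nu(B(z,R/16))\lesssim R^{-\beta_0}V(z,R).
\end{equation}
Let $y\in B(z,R/32)$ and $s\le R/(32A)$. If $h$ is harmonic on $B(y,2R)$ and
$|h|\le1$, then the Cauchy--Schwarz inequality and Lemma \ref{facts}(b) give
$$\Big(\osc_{B(y,s)}h\Big)^2\le\sum_i\Big(\osc_{B(y,s)}e_i\Big)^2
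\lesssim\frac{s^{\beta_0}\nu(B(y,As))}{V(y,s)}.$$
Thus
\begin{equation}\label{pointwise}
\gamma(y;s,2R)^2\lesssim1+\frac{R^{\beta_0}\nu(B(y,As))}{V(y,s)}.
\end{equation}
Now take $R=r/2$. By \eqref{gamma} we may assume $s\le R/(128A)$. The balls
$B(y,(A+1)s)$, $y\in S$, have bounded overlap. Hence \eqref{mass} and
\eqref{pointwise} bound the sum over $S\cap B(z,R/64)$ by $CV(z,R)$. Finally,
$B(x,r)$ is covered by a bounded number of such balls.
\end{proof}

We now construct the measure.

\begin{prop}\label{measure}
For every $\eps\in(0,\alpha)$ there is a doubling measure $\mu$ such that
$W(x,r)=\mu(B(x,r))/V(x,r)$ satisfies, for $x\in X$ and $0<s\le r$,
\begin{equation}\label{W}
C_\eps^{-1}(s/r)^\eps\gamma(x;s,r)^2\le\frac{W(x,s)}{W(x,r)}
\le C_\eps(r/s)^{\beta_0-\alpha}.
\end{equation}
\end{prop}
\begin{proof}
Let $\tau\in(0,1/10)$ and $r_j=\tau^j$, $j\in\mathbb Z$. In Steps 1--3 all
constants are independent of $\tau$.

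{\bf Step 1.} Put $M=2Q+1$ and
$$\phi_j(y)=\sup_{z\in X}\gamma(z;r_{j+1},r_j)^2
\Big(1+\frac{d(y,z)}{r_{j+1}}\Big)^{-M}.$$
Then
\begin{equation}\label{phi}
1\le\gamma(y;r_{j+1},r_j)^2\le\phi_j(y)\le C_1^2\tau^{2\alpha-\beta_0},\qquad
\frac{\phi_j(y)}{\phi_j(y')}\le\Big(1+\frac{d(y,y')}{r_{j+1}}\Big)^M.
\end{equation}
We claim that
\begin{equation}\label{phiavg}
\int_{B(x,r_j)}\phi_j\,dm\lesssim V(x,r_j).
\end{equation}
Write $s=r_{j+1}$ and $r=r_j$. Let $S$ be a maximal $s$-separated subset of $X$
and $g_z=\sup_{B(z,s)}\gamma(\cdot\,;s,r)^2$. Then
$\phi_j(y)\lesssim\sum_{z\in S}g_z(1+d(y,z)/s)^{-M}$. Let $S_0=S\cap B(x,2r)$,
and let $S_k=S\cap B(x,2^{k+1}r)\setminus B(x,2^kr)$ for $k\ge1$. By doubling,
$$\int_{B(x,r)}(1+d(y,z)/s)^{-M}\,dm(y)\lesssim2^{k(Q-M)}V(z,s),
\qquad z\in S_k.$$
Covering $B(x,2^{k+1}r)$ by balls of radius $r$ with bounded overlap, we get
$\sum_{S_k}g_zV(z,s)\lesssim2^{kQ}V(x,r)$ from Lemma \ref{average}. Summation in
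$k$ proves \eqref{phiavg}.

{\bf Step 2.} Let $k_j(x,y)=(1-d(x,y)/r_j)^+$ and
$Z_j(x)=\int k_j(x,y)\phi_j(y)\,dm(y)$. By \eqref{phi} and \eqref{phiavg},
$Z_j(x)\asymp V(x,r_j)$. Fix $n\in\mathbb N$. Let $w_{-n}$ be a positive
constant, and define for $j\ge-n$
$$u_j(y)=\int_Xk_j(x,y)\frac{w_j(x)}{Z_j(x)}\,dm(x),\qquad w_{j+1}=\phi_ju_j.$$
We show by induction that, if $\tau$ is small,
\begin{equation}\label{smooth}
w_j(y)\le2\cdot11^Mw_j(y')\qquad\text{whenever }d(y,y')\le10r_j.
\end{equation}
If \eqref{smooth} holds for $j$, then $u_j\asymp w_j$, and
$|u_j(y)-u_j(y')|\lesssim w_j(y')d(y,y')/r_j$ for $d(y,y')\le r_j$. So
$u_j(y)\le(1+C\tau)u_j(y')\le2u_j(y')$ for $d(y,y')\le10r_{j+1}$. Together with
\eqref{phi}, this gives \eqref{smooth} for $j+1$. In particular,
\begin{equation}\label{ratio}
w_{j+1}\asymp\phi_jw_j.
\end{equation}

{\bf Step 3.} The measure $w_{j+1}m$ is the image of $w_jm$ under the Markov
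kernel $k_j(x,y)\phi_j(y)Z_j(x)^{-1}m(dy)$, which moves mass by less than $r_j$.
Hence $\mu_n=w_nm$ is obtained from $w_jm$, $|j|\le n$, by moving mass less than
$2r_j$. By \eqref{smooth},
\begin{equation}\label{mun}
\mu_n(B(x,3r_j))\asymp\mu_n(B(x,5r_j))\asymp w_j(x)V(x,r_j).
\end{equation}
Fix $o\in X$ and choose $w_{-n}$ so that $w_0(o)=1$. For fixed $x$ and $j$, the
numbers $w_j(x)$ stay bounded above and away from zero as $n\to\infty$. This
follows from \eqref{ratio} and from \eqref{smooth} at a scale exceeding
$d(o,x)$. A subsequence of $(\mu_n)$ therefore converges vaguely to a nonzero
Radon measure $\mu$. By \eqref{ratio} and \eqref{mun},
\begin{equation}\label{onestep}
C_2^{-1}\phi_j(x)\le\frac{W(x,4r_{j+1})}{W(x,4r_j)}\le C_2\phi_j(x),
\qquad j\in\mathbb Z,
\end{equation}
where $C_2$ does not depend on $\tau$.

{\bf Step 4.} Fix $\tau$ so small that $C_1^2C_2\le\tau^{-\eps}$. The lower
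bound in \eqref{onestep} shows that $\mu$ is doubling. Multiply \eqref{onestep}
over the $j$ with $s\le r_{j+1}<r_j\le r$. There are at most
$\log(r/s)/\log(1/\tau)$ of them, and the two remaining ranges of scales cost
only a constant depending on $\tau$. By \eqref{gamma} and \eqref{phi} we obtain
the lower bound in \eqref{W}, and the upper bound
$C_\eps(r/s)^{\beta_0-2\alpha+\eps}$.
\end{proof}

The next lemma passes from harmonic functions to the heat kernel, and then to a
metric. For its first part we regard the heat kernel as a solution of a Poisson
equation, as in \cite{ji,cjks}; compare also \cite{gy}.

\begin{lem}\label{holder}
Let an MMD space satisfy $HK(\beta)$ and $(H_\kappa)$ with $0<\kappa<\beta$.

{\rm (a)} If $d(x,x')\le t^{1/\beta}\le\diam X$, then
$$|p_t(x,y)-p_t(x',y)|\le\Big(\frac{d(x,x')}{t^{1/\beta}}\Big)^\kappa
\frac{C}{V(y,t^{1/\beta})}
\exp\Big(-c\Big(\frac{d^\beta(x,y)}t\Big)^{\frac1{\beta-1}}\Big).$$

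{\rm (b)} There is a metric $\theta$ on $X$ with $\theta\asymp d^\kappa$.
\end{lem}
\begin{proof}
(a) Let $u=p_t(\cdot,y)$ and
$P=V(y,t^{1/\beta})^{-1}\exp(-c(d^\beta(x,y)/t)^{1/(\beta-1)})$. If $c$ is
small, then $|u|+t|\Delta u|\lesssim P$ on $B(x,2t^{1/\beta})$ by \eqref{hk} and
Lemma \ref{facts}(d). Put $B_j=B(x,2^{-j}t^{1/\beta}/A)$. Lemma \ref{facts}(c)
gives harmonic functions $h_j$ with $|u-h_j|\lesssim2^{-j\beta}P$ on $B_j$. On
$B_n$ write
$$u=h_0+\sum_{j<n}(h_{j+1}-h_j)+(u-h_n).$$
By $(H_\kappa)$ and $\kappa<\beta$,
$$\osc_{B_n}u\lesssim P\sum_{j=0}^n2^{-(n-j)\kappa}2^{-j\beta}
\lesssim2^{-n\kappa}P.$$
This proves (a) for $x'\in B_0$. For $x'\notin B_0$ we use $|u|\lesssim P$.

(b) Let $y\ne z$ and $t^{1/\beta}=\delta d(y,z)$. Set
$f=V(y,t^{1/\beta})p_t(\cdot,y)$. By \eqref{hk}, $f$ is bounded by a constant,
and $f(y)-f(z)\ge c$ if the constant $\delta$ is small enough. By (a) and the
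boundedness of $f$,
$$|f(x)-f(x')|\lesssim\big(d(x,x')/d(y,z)\big)^\kappa
\qquad\text{for all }x,x'\in X.$$
Hence every chain $y=x_0,\dots,x_n=z$ satisfies
$\sum_id(x_i,x_{i+1})^\kappa\gtrsim d(y,z)^\kappa$. The infimum of these sums is
the required metric $\theta(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be given by Proposition \ref{measure} with $\eps=\alpha(1-2/\beta)$,
and let $\Psi(x,r)=r^{\beta_0}W(x,r)$. By \eqref{W},
$$(s/r)^{\beta_0+\eps}\gamma(x;s,r)^2\lesssim\frac{\Psi(x,s)}{\Psi(x,r)}
\lesssim(s/r)^\alpha.$$
So \eqref{scale} holds and $\mu$ is admissible. The same inequalities give
$$(s/r)^{\beta_0}\gamma(x;s,r)^2\lesssim(r/s)^\eps\frac{\Psi(x,s)}{\Psi(x,r)}
\lesssim\Big(\frac{\Psi(x,s)}{\Psi(x,r)}\Big)^{1-\eps/\alpha}.$$
Since $1-\eps/\alpha=2/\beta$, every harmonic $h$ on $B(x,r)$ satisfies
\begin{equation}\label{psiholder}
\osc_{B(x,s)}h\lesssim\Big(\frac{\Psi(x,s)}{\Psi(x,r)}\Big)^{1/\beta}
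\osc_{B(x,r)}h.
\end{equation}
By Lemma \ref{timechange}(b) there are a large $\beta_1$ and a metric $d_1$ with
$d_1(x,y)^{\beta_1}\asymp\Psi(x,d(x,y))$, and $(X,d_1,\mu)$ satisfies
$HK(\beta_1)$. By \eqref{transfer} and \eqref{psiholder}, it also satisfies
$(H_\kappa)$ with $\kappa=\beta_1/\beta<\beta_1$. Lemma \ref{holder}(b) gives a
metric $\theta\asymp d_1^\kappa$, that is,
$\theta(x,y)^\beta\asymp\Psi(x,d(x,y))$.

A second application of Lemma \ref{timechange}(b) shows that $\theta$ is
quasisymmetric to $d$ and that $(X,\theta,\mu)$ satisfies $HK(\beta)$. For this
metric \eqref{psiholder} is $(H_1)$, which is (i). Finally, (ii) is Lemma
\ref{holder}(a) with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Harnack inequality gives $\osc_{B_\theta(x,\delta r)}h\lesssim h(x)$, so the
first claim follows from (i). By (ii), $\lip H_tf$ is dominated by
$Ct^{-1/\beta}$ times an integral operator applied to $|f|$. Its kernel has
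bounded integrals in each variable, which proves the $L^p$ estimate. For the
last claim, suppose first that $\theta(x,x')\le t^{1/\beta}$, and apply (ii) to
$$H_tf(x)-H_tf(x')=\int_X\big(p_t(x,y)-p_t(x',y)\big)(f(y)-f(x))\,d\mu(y).$$
Otherwise use $|H_tf-f|\lesssim t^{1/\beta}\Lip f$, which follows from
\eqref{hk}.
\end{proof}

\section{The Sierpi\'nski gasket}
\hskip\parindent We refer to \cite{ki1} for the facts recalled here. Let $K$ be
the gasket, with vertices $q_1,q_2,q_3$ and contractions $F_1,F_2,F_3$. For a
word $w=w_1\cdots w_n$, let $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and
$K_w=F_w(K)$. The continuous functions on $K$ which are harmonic off the three
vertices form, modulo constants, a two-dimensional space with norm
$\|h\|=\E(h,h)^{1/2}\asymp\osc_Kh$. On this space put $A_wh=h\circ F_w$. Then
$A_{uv}=A_vA_u$, and
$$\Gamma(h)(K_w)=(5/3)^{|w|}\|A_wh\|^2.$$
Each $A_i$ is symmetric, with eigenvalues $3/5$ and $1/5$. The first belongs to
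the function $h_i$ with $h_i(q_j)=\delta_{ij}$.

\begin{proof}[Proof of Theorem \ref{gasket}]
Suppose that $(K,\theta,\mu)$ satisfies $HK(2)$ and $(H_1)$, and let
$\delta_w=\diam(K_w,\theta)$. By quasisymmetry and doubling, comparison of
\eqref{cap} for the two structures gives
\begin{equation}\label{cells}
\mu(K_w)\asymp(5/3)^{|w|}\delta_w^2,\qquad\mu(K_{wi})\gtrsim\mu(K_w).
\end{equation}
Call a word $v$ \emph{interior} if its first two letters differ. For such $v$,
quasisymmetry shows that the $\theta$-balls of radius $c\delta_w$ centered in
$K_{wv}$ lie in $K_w$ and avoid its vertices. Apply $(H_1)$ on such a ball to
the functions $h\circ F_w^{-1}$. We obtain, for every word $w$,
\begin{equation}\label{interior}
\|A_v\|\lesssim\delta_{wv}/\delta_w.
\end{equation}

Fix a nonconstant $h$. By \eqref{cells},
$$\frac{\Gamma(h)(K_w)}{\mu(K_w)}\asymp\frac{\|A_wh\|^2}{\delta_w^2}.$$
By \eqref{interior}, these ratios form a bounded martingale on $K_{12}$. Its
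mean is positive because $A_{12}$ is invertible. Hence, for a set of addresses
$\omega$ of positive $\mu$-measure, the ratios along the initial words of
$\omega$ converge to a positive limit. Also, by \eqref{cells}, every finite word
occurs infinitely often in $\mu$-almost every address. Fix an address with both
properties.

Given interior words $u,v$, choose a sufficiently long $w$ such that $wuv$ is an
initial word of this address. Then, with constants independent of $u$ and $v$,
$$\|A_vA_u\|\ge\frac{\|A_{wuv}h\|}{\|A_wh\|}
\asymp\frac{\delta_{wuv}}{\delta_{wu}}\cdot\frac{\delta_{wu}}{\delta_w}
\gtrsim\|A_v\|\,\|A_u\|.$$
Take $u=21^n$ and $v=23^n$. As $n\to\infty$, $(5/3)^nA_i^n$ tends to the
orthogonal projection $P_i$ onto $\R h_i$. Therefore
$$\|P_3A_2P_1A_2\|\gtrsim\|P_3A_2\|\,\|P_1A_2\|>0.$$
On the other hand, $g=A_2h_1$ takes the values $2/5,0,1/5$ at $q_1,q_2,q_3$. The
number $\E(g,h_3)$ is a multiple of $2g(q_3)-g(q_1)-g(q_2)=0$. Thus
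$P_3A_2P_1=0$, a contradiction.
\end{proof}

\section{Gaussian bounds and Riesz transforms}
\hskip\parindent In this section $X$ is a Gaussian space. It is geodesic and
satisfies the $L^2$ Poincar\'e inequality on balls \cite{st}. We use the
following results from \cite[Section 1]{cjks}, which build on \cite{cd,acdh}.
\begin{itemize}
\item[(G1)] The bound \eqref{gly} is equivalent to $(H_1)$. It implies that the
Riesz transform $|\nabla(-\Delta)^{-1/2}|$ is bounded on $L^p$ for all
$1<p<\infty$.
\item[(G2)] There is $p>2$ such that
$(\fint_{B(x,r)}|\nabla h|^p\,dm)^{1/p}\lesssim r^{-1}\sup_{B(x,2r)}|h|$ for all
$h$ harmonic on $B(x,2r)$.
\end{itemize}
In \cite{cjks}, $(H_1)$ appears in the equivalent form of (G2) with $p=\infty$.
We fix $p$ as in (G2).

We now have $\beta_0=2$, so $\gamma(x;s,r)\le r/s$. If $d(x,y)\le\delta$ and
$s+\delta\le r-\delta$, then inclusion of balls gives
\begin{equation}\label{shift}
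\gamma(x;s,r)\le\frac{s+\delta}{s}\cdot\frac r{r-\delta}\,
\gamma(y;s+\delta,r-\delta).
\end{equation}

We also use Christ's dyadic cubes \cite{ch}; from now on $P,Q,R$ denote cubes.
The cubes of generation $k\in\mathbb Z$ are disjoint open sets covering $X$ up
to a null set, and different generations are nested. A cube $Q$ of generation
$k$ has diameter at most $\ell(Q)=\ell_k=C\varrho^k$, where $\varrho\le1/4$, and
contains a ball of radius $c\ell_k$. Moreover, for some $\zeta>0$,
\begin{equation}\label{boundary}
m\{x\in Q:\ d(x,X\setminus Q)\le t\ell(Q)\}\lesssim t^\zeta m(Q),\qquad t>0.
\end{equation}

\subsection{A criterion for the gradient bound}

\begin{lem}\label{moderate}
If $\lambda$ is moderate, then $X_\lambda$ is a Gaussian space. It satisfies
\eqref{gly} if and only if
\begin{equation}\label{lambda}
\gamma(x;s,r)\lesssim\lambda_{B(x,s)}/\lambda_{B(x,r)},
\qquad x\in X,\ 0<s\le r.
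\end{equation}
\end{lem}
\begin{proof}
The measure $\lambda^2m$ is doubling, and $\Psi(x,r)=r^2\lambda_{B(x,r)}^2$
satisfies \eqref{scale}. Let $r=d(x,y)$. If $f$ is continuous and
$|\nabla f|\le\lambda$, the Poincar\'e inequality and telescoping give
$$|f(x)-f(y)|\lesssim\sum_{j\ge-1}2^{-j}r
\big(\lambda_{B(x,2^{-j}r)}+\lambda_{B(y,2^{-j}r)}\big)
\lesssim r\lambda_{B(x,r)}.$$
Conversely, $f=c\lambda_{B(x,r)}\min\{d(x,\cdot),r\}$ satisfies
$|\nabla f|\le\lambda$ by the $A_1$ condition. Hence
$d_\lambda(x,y)^2\asymp\Psi(x,d(x,y))$. The claims follow from Lemma
\ref{timechange}(b), \eqref{transfer} and (G1).
\end{proof}

\begin{lem}\label{meyers}
For each $r>0$ there is a Borel function
$G_r\ge\sup_{s\le r}\gamma(\cdot\,;s,r)$ with
$\fint_{B(x,r)}G_r^p\,dm\le C$ for all $x\in X$.
\end{lem}
\begin{proof}
Take the functions $e_i$ of Lemma \ref{expansion} for $B(z,r/2)$, and let
$g=r\mathbf1_{B(z,r/32)}\sum_i|\nabla e_i|$. By (G2),
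$\int g^p\,dm\lesssim V(z,r)$. By \eqref{pointwise} and \eqref{gamma},
$\gamma(y;s,r)^2\lesssim1+\mathcal M(g^2)(y)$ for all $y\in B(z,r/64)$ and
$s\le r$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since
$\mathcal M$ is bounded on $L^{p/2}$, it remains to cover $X$ by such balls with
bounded overlap.
\end{proof}

Let $0<\eta\le\min\{1/4,1/C_1\}$, and define
$$\Lambda(x;s,r)=\sup\prod_i\eta\,\gamma(x;a_i,b_i).$$
The supremum runs over finite families of non-overlapping intervals
$[a_i,b_i]\subset[s,r]$, and the empty product is $1$. Only intervals with
$\eta\gamma(x;a_i,b_i)>1$ matter. We call them \emph{active}; they satisfy
$b_i\ge4a_i$. By \eqref{gamma}, for $s\le t\le r$,
\begin{gather}
\eta\gamma(x;s,r)\le\Lambda(x;s,r)\le(r/s)^{1-\alpha},\label{L1}\\
\Lambda(x;s,t)\Lambda(x;t,r)\le\Lambda(x;s,r)
\le\eta^{-1}\Lambda(x;s,t)\Lambda(x;t,r).\label{L2}
\end{gather}
Applying \eqref{shift} to each active interval, and using
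$\sum_i1/a_i\le4/(3s)$, we also get
\begin{equation}\label{L3}
\Lambda(x;s,r)\le e^{3d(x,y)/s}\Lambda(y;s,r)\qquad\text{if }d(x,y)\le s.
\end{equation}

\begin{lem}\label{integrable}
Assume condition {\rm (ii)} of Theorem \ref{criterion}. If $\eta$ is small
enough, then $\fint_{B(x,r)}\Lambda(y;s,r)^p\,dm(y)\le C$ for all $x\in X$ and
$0<s\le r$.
\end{lem}
\begin{proof}
Each cube $Q$ contains a set $E_Q$ with $m(E_Q)\ge c\,m(Q)$, on which
$\gamma(\cdot\,;a,b)\le C$ for all $a\le b\le\ell(Q)$. Fix a cube $Q_0$. Let
$\mathcal S$ be the smallest family containing $Q_0$ and containing, with each
$Q$, the maximal subcubes of $Q$ disjoint from $E_Q$. The sets $E_Q$,
$Q\in\mathcal S$, are pairwise disjoint. Hence
$\sum_{Q\in\mathcal S}m(Q)\lesssim m(Q_0)$, and almost every $y\in Q_0$ lies in
finitely many members $Q_0=P_0\supset\dots\supset P_n$. Put $\ell(P_{n+1})=0$.
Then
\begin{equation}\label{gaps}
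\gamma(y;a,b)\le C_3\qquad\text{if }\ell(P_{i+1})\le a\le b\le\ell(P_i).
\end{equation}
Indeed, if $a<\ell(P_i)$, the cube containing $y$ whose side is the smallest one
exceeding $a$ meets $E_{P_i}$. So $y$ is within $a/\varrho$ of $E_{P_i}$. We
apply \eqref{shift} if $b>4a/\varrho$, and $\gamma\le b/a$ otherwise.

Let $\eta\le1/C_3$. By \eqref{gaps}, an active interval
$[a,b]\subset[s,\ell(Q_0)]$ contains some $\ell(P_i)$. Let $P$ be the largest
and $P'$ the smallest $P_i$ with $\ell(P_i)\in[a,b]$. Then
$\gamma(y;a,b)\le C_3^2\gamma(y;\ell(P'),\ell(P))$. Separating the top active
interval from the others, we find
$$\Lambda(y;s,\ell(Q_0))^p\le1+(C_3^2\eta)^p\sum_{P'\subset P}
\mathbf1_{P'}(y)\,\gamma(y;\ell(P'),\ell(P))^p\,\Lambda(y;s,\ell(P'))^p,$$
where $P,P'\in\mathcal S$ and $\ell(P')\ge s$. By \eqref{shift},
$\gamma(y;\ell(P'),\ell(P))\lesssim G_{\ell(P)/2}(z)$ for all $y,z\in P'$.
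Therefore Lemma \ref{meyers} gives
$$\sum_{P'\subset P}m(P')\sup_{P'}\gamma(\cdot\,;\ell(P'),\ell(P))^p
\lesssim\sum_{P'\subset P}\int_{E_{P'}}G_{\ell(P)/2}^p\,dm
\lesssim\sum_{P\in\mathcal S}m(P)\lesssim m(Q_0).$$

For fixed $s<T$, let $K$ be the supremum of
$\fint_Q\Lambda(\cdot\,;s,\ell(Q))^p\,dm$ over the cubes with
$s\le\ell(Q)\le T$. It is finite by \eqref{L1}, and we have shown that
$K\le1+C\eta^pK$. So $K\le2$ when $\eta$ is small, independently of $s$ and $T$.
Finally, up to a null set, $B(x,r)$ is covered by a bounded number of cubes with
$r\le\ell(Q)\le r/\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (i), and let $B$ have radius $r$. On at least half of $B$ we have
$\mathcal M(\lambda^2)\lesssim\lambda^2\le2\lambda_B^2$. Also,
$\lambda_{B(x,t)}\gtrsim\lambda_B$ for $x\in B$ and $t\le r$. So \eqref{lambda}
gives (ii).

Assume (ii), and take $\eta$ as in Lemma \ref{integrable}. Fix $o\in X$ and set
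$$\lambda(x,s)=\limsup_{T\to\infty}\frac{\Lambda(x;s,T)}{\Lambda(o;1,T)},
\qquad\lambda(x)=\sup_{s>0}\lambda(x,s).$$
By \eqref{L2} and \eqref{L3}, $\lambda(x,s)$ is positive, finite and continuous
in $x$. It satisfies $\lambda(y,r)\asymp\lambda(x,r)$ for $y\in B(x,r)$, and
\begin{equation}\label{L4}
\Lambda(x;s,r)\le\lambda(x,s)/\lambda(x,r)\le\eta^{-1}\Lambda(x;s,r).
\end{equation}
Lemma \ref{integrable} and monotone convergence now yield
$$\Big(\fint_{B(x,r)}\lambda^p\,dm\Big)^{1/p}\lesssim\lambda(x,r)
\lesssim\inf_{B(x,r)}\lambda.$$
Hence $\lambda^2\in A_1$ and $\lambda_{B(x,r)}\asymp\lambda(x,r)$. By \eqref{L1}
and \eqref{L4}, $\lambda$ is moderate and satisfies \eqref{lambda}. This proves
(i). The last assertion is (G1) for $X_\lambda$.
\end{proof}

\subsection{Spaces bi-Lipschitz to $RCD(0,N)$ spaces}
\hskip\parindent Curvature enters only through the following property, which is
invariant under bi-Lipschitz changes of the metric and bounded changes of the
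measure.
\begin{itemize}
\item[(E)] There are $n\in\mathbb N$ and $c_1\in(0,1)$ with the following
property. For each ball $B$ there are a measurable set $E\subset B$ with
$m(E)\ge c_1m(B)$ and a $1$-Lipschitz map $F:X\to\R^n$ such that
$|F(y)-F(z)|\ge c_1d(y,z)$ for $y,z\in E$.
\end{itemize}

On an $RCD(0,N)$ space, a map $u:B(x,r)\to\R^k$ is \emph{$\delta$-splitting} if
its components are harmonic and $C_N$-Lipschitz, and the averages of
$r^2|\operatorname{Hess}u_a|^2$ and
$|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|$ on the ball are at most
$\delta$. We use three facts from Bru\`e, Pasqualetto and Semola
\cite{bps1,bps2}.
\begin{itemize}
\item[(S1)] If the space rescaled at $(x,r)$ is sufficiently close to a product
$\R^k\times Z$, with $Z$ an $RCD(0,N-k)$ space, then $B(x,5r)$ carries a
$\delta$-splitting map into $\R^k$.
\item[(S2)] If $u$ is $\delta$-splitting on $B(z,2r)$, then it is
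$\sqrt\delta$-splitting on $B(x,t)$ for all $t<r$ and all $x\in B(z,r)$ outside
a set of measure $C\sqrt\delta\,V(z,r)$.
\item[(S3)] Let $\delta_j\to0$, and let $u_j$ be $\delta_j$-splitting on
$B(x_j,t)\subset X_j$ for all $t\le1/\delta_j$, with $u_j(x_j)=0$. Then a
subsequence of the normalized spaces $(X_j,x_j)$ converges to $\R^k\times Z$,
and $u_j$ converges to the projection onto $\R^k$. Here $Z$ is $RCD(0,N-k)$, and
it is a point if $N-k<1$.
\end{itemize}

\begin{lem}\label{pieces}
Every non-compact $RCD(0,N)$ space satisfies {\rm (E)}.
\end{lem}
\begin{proof}
We prove the following by descending induction on $k\le\lfloor N\rfloor$. There
is $\delta_k>0$ such that any ball carrying a $\delta_k$-splitting map into
$\R^k$ has a subset of comparable measure which embeds bi-Lipschitzly in a
Euclidean space, with dimension and constants depending only on $N$. The case
$k=0$ and McShane's extension theorem give (E).

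First, there are $\delta,\rho>0$ with the following property. Suppose that $u$
is $\delta$-splitting on $B(x,t)$ for all $t\le s/\delta$, and that
$|u(x)-u(y)|\le d(x,y)/2$ for some $y$ with $s/2\le d(x,y)\le s$. Then
$k<\lfloor N\rfloor$, and $B(x,2s)$ contains a ball of radius at least $\rho s$
carrying a $\delta_{k+1}$-splitting map into $\R^{k+1}$. Indeed, by (S3),
rescaled counterexamples with $\delta,\rho\to0$ would converge to
$\R^k\times Z$, where $Z$ is not a point. At an interior point of a short
geodesic of $Z$ issuing from the base point, tangent cones split off $\R^{k+1}$
by the splitting theorem \cite{gi}. Then (S1) gives a contradiction.

Now let $u$ be $\delta_k$-splitting on $B(z,r)$, and let $B'=B(z,\delta r/10)$.
If $\delta_k$ is small, (S2) gives a set $G\subset B'$ with $m(G)\ge m(B')/2$,
such that $u$ is $\delta$-splitting on $B(x,t)$ for $x\in G$ and $t<r/2$. For
$x\in G$ put
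$$s(x)=\sup\{d(x,y):\ y\in B',\ |u(x)-u(y)|<d(x,y)/2\},$$
with $\sup\emptyset=0$. If $s=0$ on half of $G$, then $u$ embeds that half.

Otherwise fix $L=100C_N\sqrt N$. By Vitali's lemma there are disjoint balls
$B(x_i,Ls_i)$, with $x_i\in G$ and $s_i=s(x_i)>0$, such that
$\sum_iV(x_i,s_i)\gtrsim m(B')$. By the preceding paragraph and induction, there
are sets $E_i\subset B(x_i,2s_i)$ with $m(E_i)\gtrsim V(x_i,s_i)$, and uniformly
bi-Lipschitz embeddings $F_i$ of $E_i$ in a fixed Euclidean space, with
$|F_i|\lesssim s_i$. For $i\ne j$ we have $d(x_i,x_j)\ge L\max\{s_i,s_j\}$, and
so $|u(x_i)-u(x_j)|\ge d(x_i,x_j)/2$. It follows that
$$|u(y)-u(y')|\asymp d(y,y')\gtrsim s_i+s_j,\qquad y\in E_i,\ y'\in E_j.$$
Hence the map equal to $(u,F_i)$ on $E_i$ embeds $\bigcup_iE_i$.
\end{proof}

We return to a Gaussian space and assume (E). We shall combine a compactness
argument in the manner of Avellaneda and Lin \cite{al} with a stopping time
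construction in the manner of David and Semmes \cite{ds}. For a map $\Phi$ into
$\R^n$, let $g(\Phi)$ be the matrix
$(\langle\nabla\Phi_a,\nabla\Phi_b\rangle)$. Matrices carry the Hilbert--Schmidt
norm.

\begin{defn}
A ball $B(x,s)$ is \emph{$\eps$-flat for $\Phi$} if $\Phi:B(x,s/\eps)\to\R^n$ is
harmonic,
\begin{equation}\label{flat1}
c_1d(y,z)-\eps s\le|\Phi(y)-\Phi(z)|\le d(y,z)+\eps s,
\qquad y,z\in B(x,s/\eps),
\end{equation}
and there is a constant matrix $a\ge0$ with $|a|\le n$ such that
\begin{equation}\label{flat2}
\Big|\int\psi\,(g(\Phi)-a)\,dm\Big|\le\eps V(x,s)
\end{equation}
for all $s^{-1}$-Lipschitz $\psi$ supported in $B(x,s/\eps)$ with $|\psi|\le1$.
\end{defn}

\begin{lem}\label{improve}
There are $\eps\in(0,1)$, $C_4>0$ and a power $q<1$ of $\varrho$ with the
following property. If $B(x,s)$ is $\eps$-flat for $\Phi$ and $h$ is bounded and
harmonic on $B(x,s)$, then some $\xi\in\R^n$ satisfies
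$$|\xi|\le\frac{C_4}s\osc_{B(x,s)}h,\qquad
\osc_{B(x,qs)}(h-\xi\cdot\Phi)\le\frac q2\osc_{B(x,s)}h.$$
\end{lem}
\begin{proof}
Consider any sequence of such data with $\eps_j\to0$. After rescaling we may
assume $s=1$, $m_j(B(x_j,1))=1$, $\Phi_j(x_j)=0$, $h_j(x_j)=0$ and $\osc h_j=1$.
By \eqref{flat1} and doubling, we may also assume that $a_j\to a$ and that
$(\Phi_j)_\#m_j$ converges vaguely to a nonzero measure $\nu$ on $\R^n$.

By Lemma \ref{facts}, the maps $\Phi_j$ are uniformly H\"older and have bounded
energy on balls of fixed radius. Approximation by Lipschitz functions and
\eqref{flat2} therefore give
\begin{equation}\label{weak}
\int\psi_j\,(g(\Phi_j)-a)\,dm_j\to0
\end{equation}
for uniformly bounded and uniformly H\"older $\psi_j$ supported in $B(x_j,t)$,
with $t$ fixed. By Lemma \ref{facts}(b),
\begin{equation}\label{oscphi}
\limsup_{j\to\infty}\Big(\osc_{B(x_j,t)}\xi\cdot\Phi_j\Big)^2
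\le Ct^2\,a\xi\cdot\xi,\qquad\xi\in\R^n.
\end{equation}
So the images of these balls approach the range $W$ of $a$, and $\nu$ is
supported on $W$. Note that $W\ne\{0\}$ by \eqref{flat1}.

Let $\chi\in C_c^\infty(\R^n)$. For large $j$, $\chi\circ\Phi_j$ is supported in
a ball of fixed radius. If $f$ is harmonic near this support, then the chain
rule and the harmonicity of $f$ and $\Phi_j$ give
\begin{equation}\label{identity}
\int f\,\tr\big(\nabla^2\chi(\Phi_j)\,g(\Phi_j)\big)\,dm_j=0.
\end{equation}
Taking $f=1$ and using \eqref{weak}, we see that $\nu$ is a nonnegative solution
of the elliptic equation $\tr(a\nabla^2\nu)=0$ on $W$. By Liouville's theorem,
$\nu$ is a multiple of Lebesgue measure on $W$. In particular, each $z\in W$ is
a limit of points $\Phi_j(y_j)$ with $d(x_j,y_j)\le|z|/c_1+o(1)$. Applying this
to unit vectors of $W$ in \eqref{oscphi}, we obtain $a\ge c_2$ on $W$, where
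$c_2>0$ is independent of the sequence.

For $y,y'\in B(x_j,3/4)$ we have
$|h_j(y)-h_j(y')|\le C(|\Phi_j(y)-\Phi_j(y')|+\eps_j)^\alpha$. So the functions
$$u_j(z)=\inf_{y\in B(x_j,3/4)}\big(h_j(y)+C|z-\Phi_j(y)|^\alpha\big)$$
are uniformly H\"older, and $u_j\circ\Phi_j-h_j\to0$ uniformly on $B(x_j,3/4)$.
Let $u$ be a subsequential limit. By \eqref{identity} with $f=h_j$ and
\eqref{weak}, $\tr(a\nabla^2u)=0$ on $W\cap\{|z|<c_1/2\}$. There $|u|\le1$ and
$u(0)=0$. Let $\xi\in W$ be the gradient of $u|_W$ at $0$. Then
$$|\xi|\le C_4,\qquad|u(z)-\xi\cdot z|\le C_4|z|^2
\quad\text{for }z\in W,\ |z|\le c_1/4,$$
where $C_4$ depends only on $c_1,c_2,n$. Fix a power $q$ of $\varrho$ with
$q\le c_1/4$ and $4C_4q<1$. Along our subsequence,
$$\limsup_j\osc_{B(x_j,q)}(h_j-\xi\cdot\Phi_j)\le2C_4q^2<q/2.$$
Since $q$ and $C_4$ do not depend on the sequence, the lemma follows by
contradiction.
\end{proof}

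\begin{proof}[Proof of Theorem \ref{rcd}]
By Lemma \ref{pieces}, $X$ satisfies (E). We verify condition (ii) of Theorem
\ref{criterion}. Given a ball, choose a cube $Q_0$ of comparable size inside it,
and apply (E) to a ball of comparable size inside $Q_0$. This gives a map $F$
and a set $E\subset Q_0$ with $m(E)\ge2c_3m(Q_0)$. Let $\eps$ be as in Lemma
\ref{improve}, and let $L$ be a large constant.

{\bf Step 1: Stopping cubes.} For $Q\subset Q_0$, let $F_Q$ be the harmonic map
on $Q$ with the boundary values of $F$ in the Sobolev sense. By energy
minimality and the Friedrichs inequality,
\begin{equation}\label{FQ}
\fint_Q|\nabla F_Q|^2\,dm\le n,\qquad\fint_Q|F-F_Q|^2\,dm\lesssim\ell(Q)^2.
\end{equation}
Put $a(Q)=\fint_Qg(F_Q)\,dm$ and $e(Q)=m(E\cap Q)/m(Q)$. For $R\subset Q$ let
$$\delta(R,Q)^2=\fint_R|\nabla(F_R-F_Q)|^2\,dm+|a(R)-a(Q)|^2+|e(R)-e(Q)|^2.$$
Let $\{R\}$ be a finite partition of $Q$ into cubes, up to a null set. The map
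equal to $F_R-F_Q$ on each $R$ has zero boundary values on $Q$. So its
components are $\E$-orthogonal to those of $F_Q$, and
$$\sum_Rm(R)\big(a(R)-a(Q)\big)=\sum_R\int_Rg(F_R-F_Q)\,dm\ge0$$
as matrices. Nonnegative matrices have nonnegative inner products. Hence the
bounded function $b=\tr a+|a|^2+e^2$ satisfies
\begin{equation}\label{bellman}
\sum_Rm(R)\,\delta(R,Q)^2\le\sum_Rm(R)b(R)-m(Q)b(Q).
\end{equation}
Let $\mathcal T$ be the smallest family containing $Q_0$ and containing, with
each $Q$, the maximal $R\subset Q$ with $\delta(R,Q)>1/L$. Truncate at any
generation, complete the stopping cubes of each $Q$ to a partition by cubes of
that generation, and sum \eqref{bellman}. The right side telescopes, and we get
\begin{equation}\label{packing}
\sum_{Q\in\mathcal T}m(Q)\lesssim L^2m(Q_0).
\end{equation}

{\bf Step 2: Regular generations.} Let $x\in Q_0$ and $\ell_k\le\ell(Q_0)$. Call
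$k$ \emph{regular} for $x$ if every $Q\in\mathcal T$ with $\ell(Q)\ge\ell_k$
either contains $B(x,L^2\ell_k)$ or is disjoint from it. By \eqref{boundary},
applied to $Q$ and to nearby cubes of its generation, a given pair $(Q,k)$
violates this on a set of measure at most $C_L(\ell_k/\ell(Q))^\zeta m(Q)$. By
\eqref{packing}, the number of irregular generations has integral at most
$C_Lm(Q_0)$.

The points of $E$ lying in some $Q\subset Q_0$ with $e(Q)<c_3$ have measure at
most $c_3m(Q_0)$. Therefore there is $E'\subset E$ with $m(E')\ge c_3m(Q_0)/2$
such that each $x\in E'$ has at most $C_L'$ irregular generations, and
$e(Q)\ge c_3$ for all $Q\subset Q_0$ containing $x$.

{\bf Step 3: Flatness.} Let $x\in E'$ and let $k$ be regular. Let $Q$ be the
smallest member of $\mathcal T$ containing $x$ with $\ell(Q)\ge\ell_k$. Put
$s=L\ell_k$ and $\Phi=F_Q$. We claim that $B(x,s)$ is $\eps$-flat for $\Phi$ if
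$L$ is large enough.

The ball $B^*=B(x,Ls)$ lies in $Q$, so $\Phi$ is harmonic there. For each cube
$R$ of generation $k$ meeting $B^*$, the smallest member of $\mathcal T$
containing $R$ is $Q$. Hence $\delta(R,Q)\le1/L$. In particular,
$|\fint_Rg(\Phi)\,dm-a(Q)|\lesssim1/L$. A test function in \eqref{flat2}
oscillates by at most $1/L$ on $R$. Summing over $R$ proves \eqref{flat2} with
$a=a(Q)$.

Let $\widetilde F$ be the Sobolev map equal to $F_R$ on each of these cubes, and
let $t=4s/\eps\le Ls$. Apply \eqref{FQ} to $F-\widetilde F$ and the Poincar\'e
inequality to $\widetilde F-\Phi$. For some $v\in\R^n$ we get
$$\fint_{B(x,t)}|F-\Phi-v|^2\,dm\lesssim t^2/L^2.$$
The map $F$ is $1$-Lipschitz, and by Lemma \ref{facts}(a) $\Phi$ is
$\alpha$-H\"older on $B(x,t/3)$ with constant $Ct^{1-\alpha}$. By doubling,
$|F-\Phi-v|\le\eps s/4$ on $B(x,s/\eps)$ when $L$ is large. Finally,
$e(R)\ge c_3-1/L>0$, so each point of $B^*$ is within $\ell_k=s/L$ of $E$.
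Together with (E), this gives \eqref{flat1}.

{\bf Step 4: Conclusion.} If $k$ and $k+1$ are both regular, they give the same
$Q$, because a cube of generation $k+1$ cannot contain $B(x,L^2\ell_{k+1})$.
Thus $\Phi$ does not change along a run of consecutive regular generations.

Let $s_i=q^is_0$, $0\le i\le j$, be radii of the form $L\ell_k$ within one run.
Let $h$ be harmonic on $B(x,s_0)$ with oscillation $s_0$. Iterating Lemma
\ref{improve}, we obtain $\xi\in\R^n$ with $|\xi|\le2C_4$ and
$\osc_{B(x,s_j)}(h-\xi\cdot\Phi)\le2^{-j}s_j$. By \eqref{flat1},
$\gamma(x;s_j,s_0)\le1+6C_4$.

There are at most $C_L'+1$ runs, separated by at most $C_L'$ generations in
total. By \eqref{gamma}, $\gamma(x;s,t)\le C$ for all $x\in E'$ and all $s\le t$
not exceeding the radius of the given ball. This is condition (ii) of Theorem
\ref{criterion}, and the proof is complete.
\end{proof}

\end{document}
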